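\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\mydef}[1]{\textbf{#1}}
\newcommand{\sv}{\mathtt{sv}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mH}{\mathsf H}
\newcommand{\mB}{\mathsf B}
\newcommand{\mC}{\mathsf C}
\newcommand{\mU}{\mathsf U}
\newcommand{\mK}{\mathsf K}

\title[The ring of stable Grothendieck polynomials]{The ring of stable Grothendieck polynomials and matrices of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
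We prove Buch's 2002 conjecture on the ring $\Gamma$ spanned by the stable Grothendieck polynomials: each $G_\lambda$ is an integer polynomial in the $G_R$ for rectangles $R\subseteq\lambda$, and the $G_\lambda$ for single rows and columns are algebraically independent. We also find all relations, by identifying $\Gamma$ with the coordinate ring of infinite matrices of rank at most one. The resulting grading measures how fast the degree of an element grows with the number of variables. We end by showing that the $K$-theoretic Schur $P$-functions span a polynomial ring, and that the $Q$-functions span its second Veronese subring.
\end{abstract}

\maketitle

\section{Introduction}

Fomin and Kirillov \cite{FK94} obtained the \emph{stable Grothendieck polynomials} as limits of the Grothendieck polynomials of Lascoux and Sch\"utzenberger \cite{LS82}. Those indexed by partitions represent the Schubert classes in the $K$-theory of Grassmannians. Each $G_\lambda$ is a symmetric power series whose lowest term is the Schur function $s_\lambda$. Buch \cite{Bu02} proved that every product $G_\lambda G_\mu$ has a finite expansion in these series, so that
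\[\Gamma=\bigoplus_\lambda \ZZ\, G_\lambda\]
is a ring. It is the $K$-theoretic counterpart of the ring of symmetric functions.

The ring of symmetric functions is a polynomial ring in the Schur functions of single rows. For $\Gamma$, Buch \cite[Section~9]{Bu02} predicted a different picture, supported by computations in low degree. He conjectured that the $G_\lambda$ of single rows and of single columns are algebraically independent \emph{together}, and that each $G_\lambda$ is a polynomial in the $G_R$ for rectangles $R\subseteq\lambda$. The $G_R$ are the classes of loci where a map of vector bundles drops rank \cite[Theorem~2.3]{Bu02b}, so the second statement expresses every Schubert class through Thom--Porteous classes. To our knowledge, both statements have remained open, and no presentation of $\Gamma$ has been given.

In this paper, we prove the conjecture (Theorem~\ref{thm:buch}) and find a presentation. Define series $z_{ij}$ by
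\[\sum_{i,j\geq1}z_{ij}\,v^{i-1}u^{j-1}=\prod_{k\geq1}\frac{1-x_k+x_kv}{1-x_ku}.\]
We show that the $z_{ij}$ generate $\Gamma$, and that the $2\times2$ minors of the matrix $(z_{ij})$ generate their relations. Moreover, the $G_\mu$ with $\mu\subseteq\lambda$ generate the one-sided ladder determinantal ring of shape $\lambda$ (Theorem~\ref{thm:main}). We then determine the corresponding rings for orthogonal and Lagrangian Grassmannians (Theorem~\ref{thm:shifted}).

Our results are related to the work of Rajchgot, Ren, Robichaux, St.~Dizier, and Weigandt \cite{RRRSW}, who studied $G_\lambda(x_1,\ldots,x_n)$ through its terms of \emph{highest} degree. Their purpose was to compute Castelnuovo--Mumford regularity, and later work has developed that application \cite{RRW,PSW,PS,Chou}. Their formula shows that the degree is eventually linear in $n$, with slope the number of rows of the largest staircase in $\lambda$. We show, again by looking at highest terms, that this slope comes from a grading of $\Gamma$. The conjecture follows from a description of the homogeneous components of $G_\lambda$ in this grading.

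Our tools have several precedents. Lenart \cite{Le00} gave determinantal formulas for $G_\lambda$. Rim\'anyi and Szenes \cite{RS} expressed $G_\lambda$ by residues at two points, which correspond to our two points of expansion $u=0$ and $u=1$. The determinant in Proposition~\ref{prop:det} has the form of the one in the Borodin--Okounkov identity \cite{BO}. The generating series for single rows and columns are well known; see, e.g., \cite{Ye20}. Sources for the shifted case are given in Section~\ref{sec:shifted}.

\section{Background on Grothendieck Polynomials}

We identify a partition $\lambda$ with its set of boxes $\{(i,j)\mid 1\leq j\leq\lambda_i\}$, and write $\ell(\lambda)$ for its number of rows. The \mydef{rectangle} $(j^i)$ has $i\geq1$ rows and $j\geq1$ columns. Let $\widehat\Lambda$ be the ring of symmetric power series in $x_1,x_2,\ldots$ with integer coefficients. It contains the elementary and complete symmetric functions $e_m$ and $h_m$, with $e_0=h_0=1$. For $f\in\widehat\Lambda$, we obtain $f(x_1,\ldots,x_n)$ by setting all other variables to zero. These specializations determine $f$.

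A \mydef{set-valued tableau} $T$ of shape $\lambda$ places a finite nonempty set of positive integers in each box, so that every choice of one entry per box is a semistandard tableau. Let $|T|$ be the number of entries, and let $x^T$ be the product of the $x_k$ over all entries $k$. The \mydef{stable Grothendieck polynomial} of $\lambda$ is
\[G_\lambda=\sum_T(-1)^{|T|-|\lambda|}x^T\in\widehat\Lambda;\]
see \cite[Theorem~3.1]{Bu02}. For $n\geq\ell(\lambda)$, it satisfies the bialternant formula \cite{IN} (see also \cite{Le00})
\begin{equation}\label{eq:bialt}
G_\lambda(x_1,\ldots,x_n)=\frac{\det\big(x_k^{\lambda_i+n-i}(1-x_k)^{i-1}\big)_{1\leq i,k\leq n}}{\prod_{i<k}(x_i-x_k)}.
\end{equation}

\begin{theorem}[{\cite[Corollaries~5.5 and~6.7]{Bu02}}]\label{thm:ring}
The group $\Gamma$ of finite integer combinations of the $G_\lambda$ is a subring of $\widehat\Lambda$. It is a bialgebra, with coproduct given by splitting the variables into two sets.
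\end{theorem}

Following \cite{RRRSW}, let $\sv(\lambda)$ be the largest $s$ with $(s,s-1,\ldots,1)\subseteq\lambda$. This staircase is the \mydef{Sylvester triangle} of $\lambda$. Applying the degree formula of that paper to $\lambda$ padded with zeros gives the following.

\begin{theorem}[{\cite[Theorem~3.12]{RRRSW}}]\label{thm:degree}
For each $\lambda$ there is an integer $c_\lambda$ such that
\[\deg G_\lambda(x_1,\ldots,x_n)=n\cdot\sv(\lambda)+c_\lambda\qquad\text{for all }n>\ell(\lambda).\]
\end{theorem}

\begin{example}\label{ex:run}
If $\lambda=(3,2)$, then $\sv(\lambda)=2$. The highest component of $G_\lambda(x_1,\ldots,x_n)$ is a multiple of $s_{(3,3,2^{n-2})}$, which has degree $2n+2$.
\end{example}

\section{The Slope Grading}

We begin with a ring in which the growth of degrees is easy to read off. Set
\[H(u)=\sum_{p\geq0}h_pu^p=\prod_k\frac1{1-x_ku},\qquad B(v)=\sum_{q\geq0}b_qv^q=\prod_k(1-x_k+x_kv).\]
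Since $B(v)=\sum_me_m(v-1)^m$, we have
\begin{equation}\label{eq:b}
b_q=\sum_{m\geq q}(-1)^{m-q}\binom mq e_m.
\end{equation}
Let $\mathcal A\subseteq\widehat\Lambda$ be the subring generated by $h_1,h_2,\ldots$ and $b_0,b_1,\ldots$.

\begin{lemma}\label{lem:slope}
The elements $h_1,h_2,\ldots,b_0,b_1,\ldots$ are algebraically independent. If $0\neq f\in\mathcal A$ has total degree $d$ in the $b_q$, then
\[\deg f(x_1,\ldots,x_n)=dn+O(1)\qquad\text{as }n\to\infty.\]
\end{lemma}

\begin{proof}
Let $f=F(h_1,\ldots,h_N;b_0,\ldots,b_N)$, where $F$ is a nonzero polynomial of degree $d$ in its second group of arguments. Specialize to $n>2N$ variables.

The matrix $\big(\binom{n-j}{q}\big)_{0\leq q,j\leq N}$ is invertible over $\mathbb Q$, since it evaluates polynomials of degrees $0,\ldots,N$ at $N+1$ distinct points. By \eqref{eq:b}, an invertible $\mathbb Q$-linear substitution therefore replaces $b_0,\ldots,b_N$ by elements
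\[b'_j=e_{n-j}+(\text{terms of degree less than }n-N),\qquad 0\leq j\leq N.\]
It turns $F$ into a nonzero polynomial $F_n(h;b')$ of degree $d$ in the $b'_j$. The monomials in the $h_p$ that occur in $F_n$ already occur in $F$.

The highest components of the arguments of $F_n$ are $h_1,\ldots,h_N,e_n,\ldots,e_{n-N}$. These are algebraically independent, because $h_1,\ldots,h_N$ generate the same ring as $e_1,\ldots,e_N$, and $n-N>N$. So the highest terms cannot cancel. That is, $f(x_1,\ldots,x_n)$ is nonzero, and its degree is the weighted degree of $F_n$, where $h_p$ has weight $p$ and $b'_j$ has weight $n-j$. This lies between $d(n-N)$ and $dn+c$, for a constant $c$ depending only on $F$.
\end{proof}

\begin{definition}
The \mydef{slope grading} of $\mathcal A$ places each $h_p$ in degree $0$ and each $b_q$ in degree $1$. The \mydef{slope} of $0\neq f\in\mathcal A$ is its highest degree in this grading.
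\end{definition}

We now show that $G_\lambda\in\mathcal A$. Write $[u^m]$ for the operation of taking the coefficient of $u^m$.

\begin{definition}\label{def:matrices}
Fix $\lambda$ and let $\ell=\ell(\lambda)$. For $1\leq i,j\leq\ell$ and $1\leq c\leq\lambda_1$, set
\begin{align*}
\mH_{ic}&=[u^{\lambda_i-c}]\ (1-u)^{i-1}H(u),\\
\mB_{cj}&=[v^{j-1}]\ (1-v)^{-c}B(v),\\
\mU_{ij}&=[v^{j-1}]\ v^{i-1}(1-v)^{-\lambda_i}.
\end{align*}
Then $\mU$ is an upper unitriangular integer matrix. Put $\mC=\mB\,\mU^{-1}$ and $\mK=\mH\,\mC$.
\end{definition}

Multiplying on the right by $\mU^{-1}$ adds to each column an integer combination of earlier columns. Hence
\begin{equation}\label{eq:entries}
\mH_{ic}\in h_{\lambda_i-c}+\sum_{0\leq p<\lambda_i-c}\ZZ h_p\quad(c\leq\lambda_i),\qquad
\mC_{cj}\in b_{j-1}+\sum_{0\leq q<j-1}\ZZ b_q,
\end{equation}
and $\mH_{ic}=0$ for $c>\lambda_i$.

\begin{proposition}\label{prop:det}
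We have $G_\lambda=\det(\mathrm{Id}_\ell-\mK)$.
\end{proposition}

\begin{proof}
It suffices to work with $n\geq\ell$ variables. For $1\leq i,k\leq n$, set $\phi_i(u)=u^{-\lambda_i}(1-u)^{i-1}$ and $u_k=1/x_k$. Then
\[x_k^{\lambda_i+n-i}(1-x_k)^{i-1}=(-1)^{i-1}x_k^{n-1}\phi_i(u_k).\]
Dividing \eqref{eq:bialt} by the same formula for $G_\emptyset=1$ gives
\begin{equation}\label{eq:ratio}
G_\lambda(x_1,\ldots,x_n)=\frac{\det(\phi_i(u_k))}{\det((1-u_k)^{i-1})}.
\end{equation}

The terms of $\phi_i(u)H(u)$ with negative exponents sum to $\sum_{c=1}^{\lambda_i}\mH_{ic}u^{-c}$. Define the Laurent polynomial
\begin{equation}\label{eq:rho}
\rho_i(u)=\phi_i(u)-B(1-u)\sum_{c=1}^{\lambda_i}\mH_{ic}u^{-c}.
\end{equation}
Here $B(1-u)=\prod_{k\leq n}(1-x_ku)=H(u)^{-1}$. So $\rho_iH$, and hence $\rho_i$, has no negative powers of $u$. By \eqref{eq:rho}, $\rho_i$ has degree at most $n-1$, and $\rho_i(u_k)=\phi_i(u_k)$ for all $k$.

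Put $v=1-u$ and write $\rho_i=\sum_{j=1}^nM_{ij}v^{j-1}$. Then \eqref{eq:ratio} equals $\det M$. For $i>\ell$ we have $\rho_i=v^{i-1}$, so $\det M$ is the determinant of the upper left $\ell\times\ell$ block of $M$. Expanding \eqref{eq:rho} in powers of $v$ shows that this block is $\mU-\mH\,\mB=(\mathrm{Id}_\ell-\mK)\,\mU$. Since $\det\mU=1$, we are done.
\end{proof}

For sets $I$ and $J$ of indices, write $\mH_{I,J}$ for the corresponding submatrix of $\mH$, and likewise for other matrices.

\begin{theorem}\label{thm:components}
The series $G_\lambda$ lies in $\mathcal A$ and has slope $\sv(\lambda)$. Its component of degree $d$ in the slope grading is
\begin{equation}\label{eq:components}
(-1)^d\sum_{|I|=|J|=d}\det\mH_{I,J}\cdot\det\mC_{J,I},
\end{equation}
where $I\subseteq\{1,\ldots,\ell(\lambda)\}$ and $J\subseteq\{1,\ldots,\lambda_1\}$.
\end{theorem}

\begin{proof}
The entries of $\mK$ are homogeneous of degree $1$. Expand $\det(\mathrm{Id}_\ell-\mK)=\sum_I(-1)^{|I|}\det\mK_{I,I}$ and apply the Cauchy--Binet formula. The value of the slope follows from Lemma~\ref{lem:slope} and Theorem~\ref{thm:degree}.
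\end{proof}

\begin{example}\label{ex:matrices}
For $\lambda=(3,2)$, we find
\[\mH=\begin{bmatrix}h_2&h_1&1\\h_1-1&1&0\end{bmatrix},\qquad
\mC=\begin{bmatrix}b_0&b_1-2b_0\\b_0&b_1-b_0\\b_0&b_1\end{bmatrix}.\]
Thus
\[G_{(3,2)}=1-\big(2b_0-b_0h_1+b_0h_2+b_1h_1\big)+b_0^2\big(1-h_1+h_2-h_1^2\big).\]
In $n$ variables the highest component is $e_n^2(h_2-h_1^2)=-e_n^2e_2$, in agreement with Example~\ref{ex:run}.
\end{example}

\section{The ring $\Gamma$ as a determinantal ring}

In this section, we identify the image of $\Gamma$ in $\mathcal A$ and deduce Buch's conjecture. The series $z_{ij}$ of the introduction are
\[z_{ij}=b_{i-1}h_{j-1},\qquad i,j\geq1.\]
They are homogeneous of degree $1$ in the slope grading.

\subsection{Ladder determinantal preliminaries}

Let $L_\lambda\subseteq\mathcal A$ be the subring generated by the $z_{ij}$ with $(i,j)\in\lambda$. Let $Z_{ij}$ be indeterminates. The \mydef{ladder determinantal ideal} $I_\lambda\subseteq\ZZ[Z_{ij}\mid(i,j)\in\lambda]$ is generated by the minors
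\[Z_{ij}Z_{kl}-Z_{il}Z_{kj},\qquad i<k,\quad j<l,\quad(k,l)\in\lambda.\]
Given Lemma~\ref{lem:slope}, the next statement is standard. We include the short proof over $\ZZ$.

\begin{lemma}\label{lem:ladder}
The map $Z_{ij}\mapsto z_{ij}$ induces an isomorphism $\ZZ[Z_{ij}\mid(i,j)\in\lambda]/I_\lambda\cong L_\lambda$.
\end{lemma}

\begin{proof}
The minors map to zero. Replacing a factor $Z_{ij}Z_{kl}$ with $i<k$ and $j<l$ by $Z_{il}Z_{kj}$ lowers the sum, over all factors, of the product of the two indices. So modulo $I_\lambda$, every monomial equals one of the form $Z_{i_1j_1}\cdots Z_{i_dj_d}$ with $i_1\leq\cdots\leq i_d$ and $j_1\geq\cdots\geq j_d$.

Such a monomial is determined by its image. Indeed, the factors $b_q$ determine $d$ and the $i_m$, and the factors $h_p$ with $p\geq1$ determine those $j_m$ that exceed $1$. By Lemma~\ref{lem:slope}, these images are linearly independent.
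\end{proof}

\subsection{Generators and relations}

Each term of \eqref{eq:components} has $d$ factors $h_p$, counting $h_0$, and $d$ factors $b_q$. We may pair them in any way to obtain a monomial in the $z_{ij}$. The next two lemmas use two different pairings.

\begin{lemma}\label{lem:inside}
For every partition $\lambda$, we have $G_\lambda\in L_\lambda$.
\end{lemma}

\begin{proof}
Fix $I$ and $J$ in \eqref{eq:components}. By \eqref{eq:entries}, $\det\mH_{I,J}$ is an integer combination of products $\prod_{i\in I}h_{p_i}$ with $0\leq p_i<\lambda_i$. Similarly, $\det\mC_{J,I}$ is an integer combination of products $\prod_{i\in I}b_{q_i}$ with $0\leq q_i<i$. Pair $b_{q_i}$ with $h_{p_i}$. Their product is $z_{q_i+1,\,p_i+1}$, and the box $(q_i+1,p_i+1)$ lies weakly northwest of $(i,\lambda_i)$, hence in $\lambda$.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $R=(j^i)$, and let $R^-$ be the partition obtained by removing the box $(i,j)$. Then $G_R+z_{ij}\in L_{R^-}$.
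\end{lemma}

\begin{proof}
Take $\lambda=R$ in \eqref{eq:entries}. The matrix $\mH$ involves only $h_0,\ldots,h_{j-1}$, and $h_{j-1}$ occurs only in its first column. The matrix $\mC$ involves only $b_0,\ldots,b_{i-1}$, and $b_{i-1}$ occurs only in its last column.

The component of $G_R$ of degree $0$ is $1$. The component of degree $1$ is $-\sum_{m,c}\mH_{mc}\mC_{cm}$. Here $z_{ij}=b_{i-1}h_{j-1}$ arises only from $(m,c)=(i,1)$, and its coefficient is $-1$. All other terms lie in $L_{R^-}$.

Now let $d\geq2$. A term of a determinant uses each column once. So \eqref{eq:components} is an integer combination of products $h_{p_1}\cdots h_{p_d}\,b_{q_1}\cdots b_{q_d}$ in which at most one $p_m$ equals $j-1$ and at most one $q_m$ equals $i-1$. Since $d\geq2$, we can pair the factors so that $h_{j-1}$ is not paired with $b_{i-1}$. The product then lies in $L_{R^-}$.
\end{proof}

Write $\Gamma_\lambda$ for the subring of $\Gamma$ generated by the $G_\mu$ with $\mu\subseteq\lambda$.

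\begin{theorem}\label{thm:main}
For every partition $\lambda$, the ring $\Gamma_\lambda$ equals $L_\lambda$ and is generated by the $G_R$ for rectangles $R\subseteq\lambda$. In particular, $\Gamma$ is a graded subring of $\mathcal A$, and $Z_{ij}\mapsto z_{ij}$ induces an isomorphism
\[\ZZ[Z_{ij}\mid i,j\geq1]\,\big/\,\langle Z_{ij}Z_{kl}-Z_{il}Z_{kj}\rangle\ \cong\ \Gamma.\]
\end{theorem}

\begin{proof}
Let $\Gamma'_\lambda$ be the subring generated by the $G_R$ with $R\subseteq\lambda$. By Lemma~\ref{lem:inside}, we have $\Gamma'_\lambda\subseteq\Gamma_\lambda\subseteq L_\lambda$. If $(i,j)\in\lambda$, then $(j^i)\subseteq\lambda$. So Lemma~\ref{lem:corner} and induction on $i+j$ give $z_{ij}\in\Gamma'_\lambda$, and the three rings agree. By Theorem~\ref{thm:ring}, $\Gamma$ is the directed union of the $\Gamma_\lambda$. The last statement now follows from Lemma~\ref{lem:ladder}.
\end{proof}

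By Lemma~\ref{lem:corner}, the generators $G_R$ and $z_{ij}$ differ by an invertible triangular change of variables. Substituting it into the $2\times2$ minors gives a complete set of relations among the $G_R$.

\begin{example}\label{ex:relation}
We have
\[z_{11}=1-G_{(1)},\quad z_{12}=G_{(1)}-G_{(2)},\quad z_{21}=G_{(1)}-G_{(1,1)},\quad z_{22}=G_{(1)}^2-G_{(2,2)},\]
and $z_{13}=G_{(2)}-G_{(3)}$. The first minor gives the relation
\[\big(1-G_{(1)}\big)\big(G_{(1)}^2-G_{(2,2)}\big)=\big(G_{(1)}-G_{(2)}\big)\big(G_{(1)}-G_{(1,1)}\big),\]
and Example~\ref{ex:matrices} becomes $G_{(3,2)}=G_{(2,2)}+G_{(3)}G_{(1)}-G_{(2)}^2$.
\end{example}

The generators also have a simple linear expansion.

\begin{proposition}
We have
\[\sum_{i,j\geq1}z_{ij}\,v^{i-1}u^{j-1}=1+(u+v-1)\sum_{\lambda\neq\emptyset}v^{\ell(\lambda)-1}u^{\lambda_1-1}G_\lambda.\]
\end{proposition}

\begin{proof}
For $k\geq1$, counting set-valued tableaux gives $G_{(1^k)}=\sum_{m\geq k}(-1)^{m-k}\binom{m-1}{k-1}e_m$. By \eqref{eq:b}, $b_k=G_{(1^k)}-G_{(1^{k+1})}$ for all $k\geq0$, so
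\[B(v)=1+\sum_{k\geq1}(v^k-v^{k-1})\,G_{(1^k)}.\]

Lam and Pylyavskyy \cite[Section~9]{LP} showed that the basis $\{g_\lambda\}$ dual to $\{G_\lambda\}$ under the Hall pairing enumerates reverse plane partitions of shape $\lambda$, where the exponent of $x_k$ is the number of columns containing $k$. Hence $g_\lambda(x,u)=\sum_{\mu\subseteq\lambda}u^{c(\lambda/\mu)}g_\mu(x)$, where $c(\lambda/\mu)$ counts the nonempty columns of $\lambda/\mu$. Adding the variable $u$ is adjoint to multiplying by $H(u)$, so
\[H(u)\,G_\mu=\sum_{\lambda\supseteq\mu}u^{c(\lambda/\mu)}G_\lambda.\]
If $\ell=\ell(\lambda)\geq1$, then $c(\lambda/(1^k))$ is $\lambda_1$ for $k<\ell$ and $\lambda_1-1$ for $k=\ell$. The coefficient of $G_\lambda$ in $H(u)B(v)$ is therefore $v^{\ell-1}u^{\lambda_1}+(v^\ell-v^{\ell-1})u^{\lambda_1-1}$, as claimed.
\end{proof}

\subsection{Buch's conjecture and further consequences}

\begin{conjecture}[{\cite[Section~9]{Bu02}}]\label{conj:buch}\leavevmode
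\begin{enumerate}
\item[(a)] Each $G_\lambda$ is a polynomial in the $G_R$ for rectangles $R\subseteq\lambda$.
\item[(b)] The elements $\ldots,G_{(3)},G_{(2)},G_{(1)},G_{(1,1)},G_{(1,1,1)},\ldots$ are algebraically independent.
\end{enumerate}
\end{conjecture}

\begin{theorem}\label{thm:buch}
Conjecture~\ref{conj:buch} holds, with integer coefficients in part (a). Moreover, no proper subset of the $G_R$ generates $\Gamma$.
\end{theorem}

\begin{proof}
Part (a) is contained in Theorem~\ref{thm:main}. For (b), take the hook $\lambda=(N,1^{N-1})$. Then $I_\lambda=0$, so $\Gamma_\lambda$ is a polynomial ring in $2N-1$ variables. It is generated by the $2N-1$ elements $G_R$ with $R\subseteq\lambda$, which must therefore be algebraically independent. Since $N$ is arbitrary, (b) follows.

Finally, if a set generates the graded ring $\Gamma$, then the degree $1$ components of its elements span the degree $1$ part of $\Gamma$. By Lemma~\ref{lem:corner}, the degree $1$ components of the $G_R$ form a basis of that part. So none of the $G_R$ can be omitted.
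\end{proof}

\begin{corollary}\leavevmode
\begin{enumerate}
\item The ring $\Gamma$ is not a unique factorization domain, and so is not a polynomial ring.
\item For a field $\Bbbk$, ring homomorphisms $\Gamma\to\Bbbk$ correspond bijectively to the series in $\Bbbk[[u,v]]$ that factor as $\alpha(u)\beta(v)$. The coproduct corresponds to multiplication of series.
\item For $\lambda\neq\emptyset$, the graded ring $\mathbb C\otimes\Gamma_\lambda$ is a normal Cohen--Macaulay domain of dimension $\lambda_1+\ell(\lambda)-1$. Its Castelnuovo--Mumford regularity is $\sv(\bar\lambda)$, where $\bar\lambda$ is $\lambda$ with its first row and column deleted.
\end{enumerate}
\end{corollary}

\begin{proof}
The ring $\Gamma$ is a graded domain with $\ZZ$ in degree $0$, and the $z_{ij}$ form a basis in degree $1$. So they are irreducible and pairwise nonassociate, and $z_{11}z_{22}=z_{12}z_{21}$ proves (1).

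For (2), send a homomorphism to the image of $H(u)B(v)$. By Theorem~\ref{thm:main}, the series obtained are those whose coefficient matrix has rank at most one. Since $H(u)B(v)$ is a product over the variables $x_k$, it is multiplicative when the variables are split into two sets.

Part (3) restates the known properties of the ladder determinantal ring of Lemma~\ref{lem:ladder}; see \cite[Section~5]{CN}. Its regularity is $\min_{i\geq1}(\bar\lambda_i+i-1)$, which equals $\sv(\bar\lambda)$.
\end{proof}

\section{On the rings of $K$-theoretic Schur $P$- and $Q$-functions}\label{sec:shifted}

In this section, we determine the analogues of $\Gamma$ for maximal orthogonal and Lagrangian Grassmannians. Both arise from $H(u)B(v)$ by setting $u=v$.

\subsection{The functions of Ikeda and Naruse}

Put $x\oplus y=x+y-xy$ and $x\ominus y=(x-y)/(1-y)$. For a strict partition $\lambda$ with $r$ parts and $n\geq r$, Ikeda and Naruse \cite{IN} define
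\begin{equation}\label{eq:GP}
GP_\lambda(x_1,\ldots,x_n)=\frac1{(n-r)!}\sum_{w\in S_n}w\Bigg(\prod_{i=1}^r\Big(x_i^{\lambda_i}\prod_{j=i+1}^n\frac{x_i\oplus x_j}{x_i\ominus x_j}\Big)\Bigg).
\end{equation}
They define $GQ_\lambda$ by replacing $x_i^{\lambda_i}$ with $(2-x_i)x_i^{\lambda_i}$. (We have set their parameter $\beta$ to $-1$.) These polynomials define elements of $\widehat\Lambda$, whose lowest terms are Schur's functions $P_\lambda$ and $Q_\lambda=2^rP_\lambda$.

Let $\Gamma_P$ and $\Gamma_Q$ be the groups of finite integer combinations of the $GP_\lambda$ and of the $GQ_\lambda$. They are known to be rings, by \cite{CTY} and \cite{LM} respectively, though we will not use this.

\begin{definition}
Set
\[\kappa(x,u)=\frac{1-x+xu}{1-xu},\qquad Y(u)=\sum_{m\geq0}y_mu^m=\prod_k\kappa(x_k,u)=H(u)B(u).\]
Let $\mathcal S=\bigoplus_d\mathcal S_d$ be the subring of $\mathcal A$ generated by the $y_m$, with the slope grading. Its \mydef{second Veronese subring} is $\mathcal S_{\rm ev}=\bigoplus_d\mathcal S_{2d}$.
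\end{definition}

We have $y_m=b_m+b_{m-1}h_1+\cdots+b_0h_m$. By Lemma~\ref{lem:slope}, the $y_m$ are algebraically independent, as one sees by sending $h_1,h_2,\ldots$ to zero. Direct computation gives
\begin{equation}\label{eq:kappa}
\kappa(x,1-u)=\kappa\Big(\frac{-x}{1-x},u\Big)=\kappa(x,u)^{-1},\qquad\kappa(x,\tfrac12)=1,\qquad\kappa(2,u)=-1.
\end{equation}

\subsection{A polynomial ring and its Veronese subring}

We first add the rows of $\lambda$ one at a time. This is a form of the vertex operator method; compare \cite{Iwao}.

\begin{lemma}\label{lem:shiftIn}
For every strict partition $\lambda$, we have $GP_\lambda\in\mathcal S$ and $GQ_\lambda\in\mathcal S_{\rm ev}$.
\end{lemma}

\begin{proof}
For $k\geq1$, $\epsilon\in\{0,1\}$, and $f\in\mathcal S$, put
\[T_{k,\epsilon}f=\sum_{i=1}^nx_i^k(2-x_i)^\epsilon f(x_1,\ldots,\widehat{x_i},\ldots,x_n)\prod_{j\neq i}\frac{x_i\oplus x_j}{x_i\ominus x_j}.\]
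Group the terms of \eqref{eq:GP} by $w(1)$. This shows that $T_{\lambda_1,0}$ takes $GP_{(\lambda_2,\ldots,\lambda_r)}$ to $GP_\lambda$, and that $T_{\lambda_1,1}$ does the same for $GQ$. By induction on $r$, it suffices to prove the following claim. For $f\in\mathcal S_d$, the function $T_{k,\epsilon}f$ is the specialization of an element of $\mathcal S_d\oplus\mathcal S_{d+1}\oplus\mathcal S_{d+2}$ that is independent of $n$, and that has no component in $\mathcal S_{d+1}$ if $\epsilon=1$.

The coefficients of $F=Y(v_1)\cdots Y(v_d)$ span $\mathcal S_d$, so we compute $T_{k,\epsilon}F$. Introduce one more variable $v_0$. In $n$ variables, consider the rational function
\[\Theta(u)=u^{-k-1}\Big(\frac u{2u-1}\Big)^{1-\epsilon}\,Y(u)\prod_{m=0}^d\frac{u-v_m}{u+v_m-1}\,Y(v_m).\]
At $u=1/x_i$, the factor $\kappa(x_i,u)$ has residue $-(2-x_i)/x_i$, and $(u-v)/(u+v-1)$ takes the value $\kappa(x_i,v)^{-1}$. So the residue of $\Theta$ there is
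\[-x_i^k(2-x_i)^\epsilon\prod_{j\neq i}\Big(\kappa(x_j,1/x_i)\prod_{m=0}^d\kappa(x_j,v_m)\Big).\]
Since $\kappa(x_j,1/x_i)\,\kappa(x_j,0)=(x_i\oplus x_j)/(x_i\ominus x_j)$, these residues sum to $-T_{k,\epsilon}F$ when $v_0=0$.

As $\Theta(u)=O(u^{-2})$ at infinity, $T_{k,\epsilon}F$ is the sum of the remaining residues, evaluated at $v_0=0$. We expand them in $v_0,\ldots,v_d$, using $Y(\frac12)=1$ and $Y(1-v)Y(v)=1$ from \eqref{eq:kappa}.
\begin{itemize}
\item The residue at $u=0$ has coefficients in $\mathcal S_{d+2}$, because $2u-1$ and $u+v_m-1$ are invertible as power series over $\ZZ$.
\item There is a pole at $u=\frac12$ only if $\epsilon=0$. Its residue is $(-1)^{d+1}2^{k-1}\prod_{m}Y(v_m)$, which has coefficients in $\mathcal S_{d+1}$.
\item The residues at the points $u=1-v_m$ sum to
\[\sum_{m=0}^d\frac{(1-2v_m)^\epsilon}{(1-v_m)^{k+\epsilon}}\prod_{l\neq m}\frac{1-v_m-v_l}{v_l-v_m}\,Y(v_l).\]
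Multiplying by $\prod_{l<m}(v_l-v_m)$ gives an antisymmetric power series with coefficients in the free abelian group $\mathcal S_d$. Any such series is divisible by $\prod_{l<m}(v_l-v_m)$. So the sum is itself a power series with coefficients in $\mathcal S_d$.
\end{itemize}
As polynomials in the $y_m$, none of these coefficients depends on $n$. This proves the claim.
\end{proof}

For the reverse inclusions, we use degrees once more. Write $\deg_1f$ for the degree of $f$ in $x_1$. It is finite for $f\in\mathcal S$, since each coefficient of $\kappa(x_1,u)$ is a polynomial in $x_1$.

\begin{lemma}\label{lem:deg1}
We have $\deg_1GP_\lambda\leq\lambda_1$ and $\deg_1GQ_\lambda\leq\lambda_1+1$.
\end{lemma}

\begin{proof}
The rational function $(x\oplus y)/(x\ominus y)$ has degree $0$ in $x$ and degree $1$ in $y$. Consider a summand of \eqref{eq:GP} with $w(m)=1$. Its degree in $x_1$ is $\lambda_m+m-1$ if $m\leq r$, and $r$ if $m>r$. Both are at most $\lambda_1$, since $\lambda$ is strict. For $GQ_\lambda$, the degree increases by at most one.
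\end{proof}

The two substitutions in the next proof are those that Ikeda and Naruse \cite{IN} used to describe the spans of their functions in finitely many variables.

\begin{theorem}\label{thm:shifted}
The ring $\Gamma_P$ is the polynomial ring $\ZZ[y_0,y_1,\ldots]$, and $\Gamma_Q$ is its second Veronese subring $\ZZ[y_iy_j\mid i,j\geq0]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:shiftIn}, it remains to show that $\mathcal S\subseteq\Gamma_P$ and $\mathcal S_{\rm ev}\subseteq\Gamma_Q$.

Let $0\neq f\in\mathcal S$, and let $f_0$ be its nonzero component of lowest degree in the $x_k$. By \eqref{eq:kappa}, we have $f(\xi,-\xi/(1-\xi),x_1,x_2,\ldots)=f$. Taking lowest terms gives $f_0(\xi,-\xi,x_1,x_2,\ldots)=f_0$. A symmetric function with this property is a linear combination $\sum_\mu a_\mu P_\mu$ over strict partitions \cite[Theorem~2.11]{Pr}. Let $\lambda$ be lexicographically largest with $a_\lambda\neq0$. The leading monomial of $P_\mu$ is $x^\mu$, so $a_\lambda$ is the coefficient of $x^\lambda$ in $f$. In particular, it is an integer.

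Suppose $\deg_1f\leq D$. Then $\lambda_1\leq D$. By Lemmas~\ref{lem:shiftIn} and~\ref{lem:deg1}, the difference $f-a_\lambda GP_\lambda$ again lies in $\mathcal S$ and has $\deg_1\leq D$. If it is nonzero, its associated partition either has larger size than $\lambda$, or has the same size and is lexicographically smaller. Only finitely many strict partitions have first part at most $D$. So repeating this step reaches zero, and $f\in\Gamma_P$.

Now suppose $f\in\mathcal S_{\rm ev}$ and $\deg_1f\leq D+1$, where $D\geq0$. Put $r=\ell(\lambda)$. We claim that $2^r$ divides $a_\lambda$ and that $\lambda_1\leq D$. This is clear if $r=0$. Otherwise, let $\sigma_i$ be the operator that sets $x_i=0$, and put
\[g=(1-\sigma_1)\cdots(1-\sigma_r)\,f(x_1,\ldots,x_r).\]
This is the sum of the terms of $f(x_1,\ldots,x_r)$ divisible by $x_1\cdots x_r$. So $a_\lambda x^\lambda$ is one of its terms of lowest degree.

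By \eqref{eq:kappa}, setting $x_i=2$ sends $y_m$ to $-\sigma_iy_m$. Since $f\in\mathcal S_{\rm ev}$, it sends $f$ to $\sigma_if$, and so it sends $g$ to zero. Hence
\[g=(2-x_1)\cdots(2-x_r)\,g'\]
for an integer polynomial $g'$ of degree at most $D$ in $x_1$. The lowest component of $g$ is $2^r$ times that of $g'$, which proves the claim.

It follows that $f-2^{-r}a_\lambda GQ_\lambda$ lies in $\mathcal S_{\rm ev}$ and has $\deg_1\leq D+1$. The process terminates as before, so $f\in\Gamma_Q$.
\end{proof}

\begin{example}
Taking $d=0$ in the proof of Lemma~\ref{lem:shiftIn} gives
\[GP_{(1)}=1-y_0,\qquad GP_{(2)}=(1-y_0)^2,\qquad GP_{(3)}=1-4y_0+3y_0^2+y_0y_1,\]
and $GQ_{(k)}=1-y_0(y_0+\cdots+y_{k-1})$. So the $GQ_{(k)}$ are algebraically independent, although the $GP_{(k)}$ are not.
\end{example}

Theorem~\ref{thm:shifted} determines the rings $\Gamma_P$ and $\Gamma_Q$, but not the shifted analogues of the subrings $\Gamma_\lambda$. We leave the following open.

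\begin{question}
Is each $GP_\lambda$ a polynomial in the $GP_\mu$ for those $\mu\subseteq\lambda$ whose shifted diagram has a single removable box? Does the same hold for $GQ_\lambda$?
\end{question}

\end{document}
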